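\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\TT{\mathbb T}
\renewcommand\O{\mathcal O}
\newcommand\HH{\mathcal H}
\newcommand\LL{\mathcal L}
\newcommand\M{\mathcal M}
\newcommand\W{\mathcal W}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\ZZ{\mathcal Z}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\renewcommand\hom{\mathcal H\!om}
\newcommand\ext{\mathcal E\!xt}
\newcommand\ord{\operatorname{ord}}
\newcommand\ch{\operatorname{ch}}
\newcommand\ob{\operatorname{ob}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title[Elliptic fibrations and BPS curves]
{\textbf{Elliptic fibrations and BPS curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
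\begin{document}

\begin{abstract} \noindent
We express the Euler characteristic of every flat elliptic fibration of
dimension at most 5 in terms of the base and the moduli space of genus 0
curves contracted by the map to the Weierstrass model. No condition is
placed on the discriminant or the singular fibres. The proof is a
calculation on the critical locus of a versal family of genus 1 curves.

For Calabi-Yau 4-folds, the result extends the Sethi-Vafa-Witten formula
from nonsingular Weierstrass models to all flat crepant resolutions. For
Calabi-Yau 5-folds, we prove the anomaly relations predicted by Weigand-Xu.

The formula holds in every dimension when the fibres are reduced Kodaira
curves. An example in the Appendix shows a correction is needed in general
in dimension 6.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
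Let $B$ be a nonsingular, connected, projective variety over $\C$, and let
$\LL$ be a line bundle on $B$ with first Chern class $L$. Sections $a_4$ of
$\LL^4$ and $a_6$ of $\LL^6$, with $4a_4^3+27a_6^2$ not identically zero,
determine a Weierstrass model
$$
W=\{y^2=x^3+a_4x+a_6\}\longrightarrow B.
$$
A \emph{flat elliptic fibration} is a composition
$\pi\colon X\stackrel{f}{\to}W\to B$ where
\begin{enumerate}
\item[(i)] $f$ is a projective crepant resolution,
\item[(ii)] every fibre of $\pi$ has dimension 1.
\end{enumerate}
By (i), $f$ is an isomorphism over the nonsingular locus of $W$. In
particular, the zero section lifts to a divisor $\sigma\subset X$.

If $W$ is nonsingular, the total Chern class of $X=W$
satisfies\footnote{Chow groups and cohomology are always taken with
$\Q$-coefficients.}
\begin{equation}\label{svw}
(1+6L)\,\pi_*c(X)=12L\,c(B).
\end{equation}
The resulting formula for the Euler characteristic $e(X)$ was found for
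Calabi-Yau 4-folds by Sethi-Vafa-Witten \cite{SVW} and in general by
Aluffi-Esole \cite{AE}. Our goal is to extend \eqref{svw} to singular $W$.

The correction comes from the curves contracted by $f$. Let
$$
\iota\colon M\to B
$$
be the relative Hilbert scheme of 1-dimensional subschemes $Z$ of the fibres
of $\pi$ satisfying
\begin{equation}\label{Zcond}
\chi(\O_Z)=1,\qquad \sigma\cdot Z=0.
\end{equation}
On a 3-fold, such curves give the genus 0 BPS counts of Katz \cite{Katz}. In
F-theory, they carry the charged matter. The scheme $M$ can be singular,
nonreduced, and of excess dimension. In Section \ref{one}, we construct a
virtual class and a virtual tangent bundle,
$$
[M]^{vir}\in A_{\dim B-2}(M),\qquad T^{vir}_M\in K^0(M).
$$
If $M$ is nonsingular of dimension $\dim B-2$, they are simply $[M]$ and
$T_M$. Define
$$
\Theta=\big(2+c_1(B)-L-c_1(T_M^{vir})\big)\,c(T_M^{vir})\cap[M]^{vir}.
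$$

The \emph{reduced Kodaira curves} are those of types $I_m$ $(m\ge0)$, $II$,
$III$, and $IV$. Let $B'\subset B$ be the closed locus of all other fibres.
For classes on $B$, we write $\alpha\equiv\beta$ if $\alpha-\beta$ is
represented by cycles which lie in $B'$ and have codimension at least 5 in
$B$. So $\equiv$ is \emph{equality} if $\dim X\le5$ or if $B'$ is empty.

\begin{thm}\label{main}
For every flat elliptic fibration,
$$
(1+6L)\,\pi_*c(X)\ \equiv\ 12L\,c(B)+\iota_*\Theta.
$$
\end{thm}

The Calabi-Yau condition is $L=c_1(B)$. Let $c_i=c_i(B)$ and
$m_i=c_i(T_M^{vir})$.

\begin{thm}\label{euler}
For a flat elliptic Calabi-Yau 4-fold,
$$
e(X)=\int_B\big(12c_1c_2+360c_1^3\big)+\int_{[M]^{vir}}\big(m_1-12c_1\big).
$$
For a flat elliptic Calabi-Yau 5-fold,
\begin{multline*}
e(X)=\int_B\big(12c_1c_3-72c_1^2c_2-2160c_1^4\big)\\
+\int_{[M]^{vir}}\big(2m_2-m_1^2-6c_1m_1+72c_1^2\big).
\end{multline*}
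\end{thm}

For 3-folds, only the degree of $[M]^{vir}$ enters. The relation between
$e(X)$ and charged matter is then the subject of the work of Grassi-Morrison
\cite{GM1,GM2} and Grassi-Weigand \cite{GW1,GW2}. In higher dimensions,
$e(X)$ has been computed one model at a time, from explicit equations and
sequences of blow-ups \cite{EJK,EK,Fullwood,KLRY}. We know of no earlier
formula which applies to all flat fibrations of dimension 4 or 5.

The class $\Theta$ satisfies a second identity. Let $p\colon\ZZ\to M$ be the
universal curve. For a class $\gamma$ on $X$, let $\widehat\gamma$ be the
operational class on $M$ obtained by pulling back to $\ZZ$ and integrating
along the flat map $p$. For a divisor $D$, the class $\widehat D$ is the
locally constant function $D\cdot Z$.

\begin{thm}\label{insert}
Let $\gamma_1,\gamma_2\in A^{>0}(X)$ satisfy $\pi_*\gamma_i=0$. Then
$$
\pi_*(\gamma_1\gamma_2)\cdot\pi_*c(X)\ \equiv\
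-\,\iota_*\big(\widehat\gamma_1\widehat\gamma_2\cap\Theta\big).
$$
If $\dim X\le5$, equality also holds for cohomology classes of positive even
degree.
\end{thm}

From the cancellation of anomalies in 2-dimensional F-theory, Weigand and Xu
predicted four relations on every flat elliptic Calabi-Yau 5-fold and checked
them in examples \cite[(4.18), (4.35)]{WX}. The case of nonsingular $W$ is
treated in \cite{LSW}. We read their sums over charged matter as integrals
over $[M]^{vir}$, which also gives the sums a meaning when the matter loci are
singular. The relations then take the following form.

\begin{thm}\label{anomaly}
Let $X$ be a flat elliptic Calabi-Yau 5-fold. Let $D_1,D_2\in H^2(X)$ and
$G\in H^4(X)$ lie in the kernel of $\pi_*$. The gravitational relations
\begin{multline*}
\chi(\Omega^1_X)-2\chi(\Omega^1_B)-\operatorname{sign}(B)+24\chi(\O_B)\\
=\frac14\int_Bc_1\cdot\pi_*c_4(X)
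+\frac1{12}\int_{[M]^{vir}}\ch_2(T_M^{vir}),
\end{multline*}
$$
\int_{[M]^{vir}}\widehat G^2=-6\int_Bc_1\cdot\pi_*(G^2)
$$
hold, and so do the gauge relations
\begin{align*}
\int_{[M]^{vir}}\widehat D_1\widehat D_2\,\ch_2(T_M^{vir})
&=\frac12\int_B\pi_*(D_1D_2)\cdot\pi_*c_4(X),\\
\int_{[M]^{vir}}\widehat D_1\widehat D_2\,\widehat G^2
&=\int_B\pi_*(D_1D_2)\,\pi_*(G^2)+2\,\pi_*(D_1G)\,\pi_*(D_2G).
\end{align*}
\end{thm}

We never resolve $W$ explicitly. Instead, $X$ is pulled back from a versal
family of curves. Over the versal base, the analogue of $M$ is nonsingular
(Theorem \ref{smooth} of Section \ref{one}) and the analogue of $B'$ has
codimension at least 5. Theorem \ref{main} is then deduced in Section
\ref{two} from a linear equivalence on the critical locus. Theorems
\ref{insert} and \ref{anomaly} are proven in Section \ref{three}.

The last relation of Theorem \ref{anomaly} involves no Chern classes and is
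of a different nature. We derive it from Getzler's relation in Appendix
\ref{four}. Two examples are computed in Appendix \ref{examples}. The second
shows $\equiv$ cannot be replaced by equality in Theorem \ref{main} when
$\dim X=6$.

\section{The virtual class}\label{one}
\subsection{Versal families}
Let $C$ be the fibre of $\pi$ over $b\in B$, and let $o=C\cap\sigma$. Since
$W$ has a crepant resolution, $W$ has rational singularities. The direct
images $R^i\pi_*\O_X$ therefore agree with those of the Weierstrass model.
They are the line bundles $\O_B$ and $\LL^{-1}$, and they commute with base
change. Also, $\omega_{X/B}=\pi^*\LL$. So $C$ is a local complete
intersection, $o$ is a nonsingular point, and
\begin{equation}\label{fibre}
h^0(\O_C)=1,\qquad\omega_C\cong\O_C.
\end{equation}

We write $\TT$ for the dual of the cotangent complex. For local complete
intersections, $\TT$ is perfect of amplitude $[0,1]$.

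\begin{lem}\label{unob}
$H^2(\TT_C)=0$.
\end{lem}

\begin{proof}
We have $\TT_C=\{T_X|_C\to T_bB\otimes\O_C\}$. By Serre duality and
\eqref{fibre}, $H^2(\TT_C)$ is dual to the kernel of
$$
\pi^*\colon T_b^*B\to H^0(\Omega_X|_C).
$$
The kernel vanishes since $\pi$ is smooth at $o$.
\end{proof}

The definition of a flat elliptic fibration, and everything said so far, makes
sense over a quasi-projective base.

\begin{prop}\label{versal}
The fibration $X\to B$ is the pull-back, by a map $\mu\colon B\to U$, of a
flat elliptic fibration
$$
\pi\colon\X\stackrel{f}{\longrightarrow}\W\longrightarrow U
$$
which is a versal family of pointed curves at every point of $U$.
\end{prop}

\begin{proof}
Embed $X\subset B\times\PP^r$ with $H^1(\O_C(1))=0$ for all fibres $C$. Then
$H^1(T_{\PP^r}|_C)=0$. By Lemma \ref{unob}, $H^1(N_{C/\PP^r})=0$. Hence, the
Hilbert scheme of pointed curves in $\PP^r$ is nonsingular at $(C,o)$ and the
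universal family $\X$ is versal there. The total space $\X$ is nonsingular
along $C$ since the Jacobian criterion is already satisfied using the
directions coming from $T_bB$.

All these conditions are open, as are $h^0(\O_C)=1$, the local complete
intersection property, and the nonsingularity of $o$. Where they hold,
$\LL=\pi_*\omega_\pi$ is a line bundle compatible with base change. The
condition that $\pi^*\LL\to\omega_\pi$ be an isomorphism is then open too.
Let $U$ be the connected component of the resulting open set which contains
the image of $B$.

By \eqref{fibre}, for every fibre and every $k\ge1$,
$$
h^0(\O_C(ko))=k,\qquad h^1(\O_C(ko))=0.
$$
The usual construction therefore yields functions $x$ and $y$, with poles of
orders 2 and 3 along $\sigma$, which satisfy a Weierstrass equation. We obtain
a birational morphism $f\colon\X\to\W$ which is an isomorphism near $\sigma$
and on all irreducible fibres. The hypersurface $\W$ is nonsingular away from
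the singular points of the singular fibres, so $\W$ is normal. Both
$\omega_{\X/U}$ and $f^*\omega_{\W/U}$ are pulled back from $U$, and they agree
along $\sigma$. Hence, $f$ is crepant.
\end{proof}

\subsection{Surface sections}\label{surf}
Let $d=\dim U$. Fix $u\in U$ with singular fibre $C$. Choose \'etale
coordinates centred at $u$ for which the first axis $\Gamma$ has general
direction, and let $z$ be the first coordinate. After shrinking, $\Gamma$ is
affine and $C$ is the only singular fibre over $\Gamma$. Let
$$
S=\X|_\Gamma\stackrel{f}{\longrightarrow}\bar S=\W|_\Gamma.
$$
Let $w$ be the singular point of the cubic over $u$, and let $E=f^{-1}(w)$.
All components of $C$ which miss $o$ lie in $E$.

\begin{lem}\label{duval}
The surfaces $\bar S$ and $S$ have at worst Du Val singularities, and
$f\colon S\to\bar S$ is crepant.
\end{lem}

\begin{proof}
Suppose $\ord_ua_4\ge4$ and $\ord_ua_6\ge6$. Blow up $u\in U$, and work in the
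chart where the exceptional divisor is $z=0$. The substitution
$$
x=z^2x',\qquad y=z^3y'
$$
gives a new Weierstrass model. The generator
$\frac{dx}y\wedge du_1\wedge\ldots\wedge du_d$ of $\omega_\W$ vanishes to order
$d-2$ along the divisor $z=0$ of the new model. However, the centre of this
divisor on the nonsingular variety $\X$ lies in $C$, so has codimension at
least $d$. The discrepancy is therefore at least $d-1$, a contradiction.

Hence, the Weierstrass equation of $\bar S$ is minimal and $\bar S$ has Du Val
singularities \cite{Mir2}. Consider the flag of coordinate subvarieties
$$
U=U_0\supset U_1\supset\ldots\supset U_{d-1}=\Gamma
$$
near $u$, with restrictions $\X_i\to\W_i$. Each $\W_i$ is normal and Gorenstein.
By inversion of adjunction \cite[Theorem 5.50]{KM} and descending induction,
the pairs $(\W_{i-1},\W_i)$ are plt.

We now ascend. Suppose $\X_{i-1}$ is normal and crepant over $\W_{i-1}$, as
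holds for $i=1$. By flatness, the pull-back $\X_i$ of the divisor $\W_i$ is
integral and birational to $\W_i$. So $(\X_{i-1},\X_i)$ is plt. Then $\X_i$ is
normal by \cite[Proposition 5.51]{KM} and crepant over $\W_i$ by adjunction.
In the end, $S$ is a normal crepant modification of $\bar S$.
\end{proof}

The space of first order deformations of the germ of $S$ along $E$ is the
finite length module
$$
T^1_E=(R^1f_*\TT_S)_w.
$$
Moving $\Gamma$ inside $U$ deforms $S$. We obtain an $\O_\Gamma$-linear
Kodaira-Spencer map
$$
\kappa\colon H^0(\Gamma,T_U|_\Gamma)\to T^1_E
$$
which vanishes on the vector fields tangent to $\Gamma$.

\begin{lem}\label{ks}
The map $\kappa$ is onto.
\end{lem}

\begin{proof}
We factor $\kappa$ as
$$
H^0(T_U|_\Gamma)\to H^1(S,\TT_{S/\Gamma})\to(R^1f_*\TT_{S/\Gamma})_w\to T^1_E.
$$
By Lemma \ref{unob} and base change, the fibre of $H^1(S,\TT_{S/\Gamma})$ at
$u$ is $H^1(\TT_C)$. The first arrow is onto near $u$ by versality and
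Nakayama's Lemma. The second is onto by the Leray spectral sequence, since
$R^1f_*\TT_{S/\Gamma}$ is supported at $w$ and coherent sheaves on $\bar S$
have no $H^2$. The third is onto by the triangle
$$
\TT_{S/\Gamma}\to\TT_S\to\O_S
$$
and the vanishing of $R^1f_*\O_S$.
\end{proof}

\subsection{Nonsingularity}
Let $\iota\colon\M\to U$ be the relative Hilbert scheme of 1-dimensional
subschemes of the fibres of $\X$ satisfying \eqref{Zcond}. The degrees are
bounded, so $\iota$ is projective. We have
$$
M=\M\times_UB.
$$

For every closed subscheme $Z\subsetneq C$, we see from \eqref{fibre}
$$
H^1(\O_Z)=\Hom(\O_Z,\O_C)^*=0.
$$
So $\chi(\O_Z)\ge1$ if $Z$ is nonempty. Removing the 0-dimensional torsion of
$\O_Z$ lowers $\chi$. Hence, the curves parameterised by $\M$ are pure and have
$h^0(\O_Z)=1$. They are supported on $E$.

\begin{thm}\label{smooth}
The scheme $\M$ is nonsingular of dimension $d-2$ and finite over $U$.
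\end{thm}

\begin{proof}
Let $Z\subset C\subset S$ be a point of $\M$, with ideal sheaf $I\subset\O_S$.
Since $Z$ is pure and $S$ is normal, $I$ is reflexive. So $Z$ is determined by
its cycle, and $\iota$ is finite.

A deformation of $Z$ over an Artinian ring has only constant functions, so lies
in a fibre of $\pi$. Near $Z$, we may therefore identify $\M$ with the relative
Hilbert scheme of the family of surfaces
$$
\X\to\A^{d-1}
$$
defined by the last $d-1$ coordinates. The relative tangent and obstruction
spaces are $\Hom_S(I,\O_Z)$ and $\Ext^1_S(I,\O_Z)$. We have an
$\O_\Gamma$-linear map
$$
\ob\colon T^1_E\to\Ext^1_S(I,\O_Z)
$$
which takes a deformation of $S$ to the obstruction to lifting $Z$.

We claim $\ob$ is onto. Let $N_Z=\hom(I,\O_Z)$. The map $\ob$ is compatible
with the local-to-global sequences
\begin{gather}
0\to(R^1f_*T_S)_w\to T_E^1\to\bigoplus_{q\in E}T^1_{S,q}\to0,\nonumber\\
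0\to H^1(N_Z)\to\Ext^1_S(I,\O_Z)\to H^0(\ext^1(I,\O_Z))\to0,\label{ltg}
\end{gather}
where $T^1_{S,q}$ is the space of first order deformations of the singularity
at $q$. We treat the two ends separately. Since $S$ is Gorenstein and $I$ is
maximal Cohen-Macaulay, $\ext^{>0}(I,\O_S)=0$. Applying $\hom(I,\,\cdot\,)$ to
the ideal sequence of $Z$, and using $\omega_S\cong\O_S$, yields
\begin{equation}\label{normal}
0\to\omega_Z\to N_Z\to\ext^1(I,I)\to0,\qquad\ext^1(I,\O_Z)\cong\ext^2(I,I).
\end{equation}
The $\ext$ sheaves here are supported at the singular points of $S$.

By \eqref{normal}, $H^1(N_Z)$ is a quotient of $H^1(\omega_Z)=\C$. At a general
point of $Z$, choose analytic coordinates on $S$ with $Z=\{z_1^m=0\}$. The
vector field
$$
\frac1{z_2}\,\frac{\partial}{\partial z_1},
$$
viewed as a principal part along the transverse disc $z_2=0$, defines an
element of $(R^1f_*T_S)_w$. The image in $H^1(N_Z)$ comes from the principal
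part $m/(z_1z_2)$ of $\omega_Z=\O_S(Z)/\O_S$. The residue is nonzero, so the
image generates $H^1(N_Z)$.

Next, let $R=\C[[z_1,z_2,z_3]]/(g)$ be the complete local ring of $S$ at a
singular point. The module $I$ has a 2-periodic free resolution given by a
matrix factorisation $\phi\psi=g$, see \cite{Eis}. Therefore, $\Ext^2_R(I,I)$
is the stable endomorphism module of $I$, a quotient of
$$
\Hom_R(I,I)=R.
$$
Over the deformation $g=\epsilon h$, we have $\phi\psi=\epsilon h$. So the
obstruction to lifting the module $I$ is the image of $h$ under
$R\to\Ext^2_R(I,I)$. If $Z$ lifts, then $I$ lifts. The image of the local
obstruction map for $Z$ thus has length at least that of $\Ext^2_R(I,I)$. By
\eqref{normal}, the image is all of $\Ext_R^1(I,\O_Z)$, and the claim is
proven.

The function $z$ annihilates $\O_Z$. By Lemma \ref{ks} and the claim,
$$
\ob\circ\kappa\colon\ T_uU/T_u\Gamma=T_0\A^{d-1}\to\Ext^1_S(I,\O_Z)
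$$
is onto. The Zariski tangent space of $\M$ then has dimension
\begin{equation}\label{dim}
d-1+\dim\Hom_S(I,\O_Z)-\dim\Ext^1_S(I,\O_Z).
\end{equation}
Since \eqref{dim} is also the lower bound for $\dim\M$ given by obstruction
theory \cite[Section I.2]{Kol}, $\M$ is nonsingular. By \eqref{ltg} and
\eqref{normal}, the dimension is
$$
d-1+\chi(\omega_Z)+\operatorname{length}\ext^1(I,I)
-\operatorname{length}\ext^2(I,I).
$$
For an isolated Gorenstein surface singularity, $\Ext^1_R(I,I)$ is dual to the
stable endomorphism module by Auslander-Reiten duality
\cite[Chapter 3]{Yo}. The two lengths cancel, and $\chi(\omega_Z)=-1$.
\end{proof}

\subsection{Definition}
Let $N=\iota^*T_U-T_\M$, a $K$-theory class of rank 2 on $\M$. Using the
refined pull-back \cite{Ful} along the map $\mu$ of nonsingular varieties, we
define
$$
[M]^{vir}=\mu^![\M],\qquad T_M^{vir}=\iota^*T_B-N.
$$

\begin{lem}\label{intrinsic}
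The classes $[M]^{vir}$ and $T^{vir}_M$ do not depend on the embedding
$X\subset B\times\PP^r$. Let $M_0\subset M$ be a connected component.
\begin{enumerate}
\item[(i)] If $M_0$ is nonsingular, $[M_0]^{vir}$ is the Euler class of a
vector bundle of class $T_{M_0}-T^{vir}_{M_0}$.
\item[(ii)] If the curves of $M_0$ are local complete intersections, then
$$
T^{vir}_{M_0}=Rp_*N_{\ZZ/X\times M_0}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Given two embeddings, repeat the construction of Proposition \ref{versal} in
$\PP^r\times\PP^{r'}$. The new base maps smoothly to both of the old ones near
the image of $B$, which proves the independence. Part (i) is the excess
intersection formula.

In (ii), the bundle $N_{Z/\X}$ has rank $d$ and determinant $\omega_Z$, so
$\chi(N_{Z/\X})=d-2$. By Theorem \ref{smooth}, $H^1(N_{Z/\X})=0$. The claim
follows from
$$
N_{Z/X}=N_{Z/\X}+T_B-T_U
$$
in the $K$-theory of the universal curve, together with $Rp_*\O_\ZZ=\O_{M_0}$.
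\end{proof}

\section{Chern classes}\label{two}
\subsection{Reduced fibres}
Let $U^0\subset U$ be the locus where the fibre is a reduced Kodaira curve, and
let $U'$ be the complement. Then $B'=\mu^{-1}(U')$.

We will use the deformation theory of Brieskorn, Tyurina, and Pinkham
\cite[Theorem 1]{KaMo}. A Du Val singularity with Cartan subalgebra
$\mathfrak h$ and Weyl group $\mathsf W$ has miniversal deformation space
$\mathfrak h/\mathsf W$. The singularities of the fibre over
$h\in\mathfrak h$ correspond to the system of roots vanishing at $h$. A crepant
partial resolution has miniversal space $\mathfrak h/\mathsf W_0$ for a
parabolic subgroup $\mathsf W_0$, and blowing down is the quotient map.

\begin{prop}\label{codim}
The locus $U'\subset U$ is closed of codimension at least 5.
\end{prop}

\begin{proof}
We first show
\begin{equation}\label{star}
U'=\{u\in U\ |\ \ord_ua_4\ge2,\ \ord_ua_6\ge3\}.
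\end{equation}
Let $S\to\bar S$ be as in Section \ref{surf}. By Kodaira's classification
\cite{Mir2}, the inequalities fail exactly when the minimal resolution of
$\bar S$ has a reduced fibre. In that case, by Lemma \ref{duval}, $C$ is
obtained from a reduced Kodaira curve by contracting components. Such
contractions take $I_m$ to $I_{m'}$, take $IV$ to $III$ or $II$, and take $III$
to $II$. Conversely, if $C$ is a reduced Kodaira curve, $d\pi$ drops rank at
finitely many points of $C$ and only by 1. Then $S$ is nonsingular for general
$\Gamma$, so is itself the minimal resolution.

Let $u\in U'$, and let $c$ be the codimension of $U'$ at $u$. We work with
analytic germs. Let $\mathcal A$ be the space of arcs $\gamma(z)$ in $U$ given
in our coordinates by polynomials of degree at most $k$, with base point the
axis $\Gamma$. The pull-backs of $\X$ to the arcs deform the germ of $S$ along
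$E$. For $k$ large, the classifying map
$$
\varphi\colon\mathcal A\to\mathfrak h/\mathsf W_0
$$
is a submersion by Lemma \ref{ks}.

The locus of pairs $(\gamma,z)$ with $\gamma(z)\in U'$ has codimension $c$ in
$\mathcal A\times\C$. It is finite over $\mathcal A$ since $\Gamma$ meets $U'$
only at $u$. So the arcs which meet $U'$ have codimension $c-1$ in
$\mathcal A$. By \eqref{star}, the Weierstrass surface over such an arc has a
singular point near $w$ with quadratic part $y^2$. The singularity is of type
$D$ or $E$, so at least 4 independent roots vanish at $\varphi(\gamma)$. Hence,
$c-1\ge4$.
\end{proof}

Until Section \ref{proofs}, we work over $U^0$. The family there is versal for
the singularities of every fibre. The loci of types $I_m$, $II$, $III$, and
$IV$ therefore have codimensions $m$, 2, 3, and 4 respectively.

For a subcurve $Z$ of a reduced curve $C$, we have $\Hom_C(I_{Z/C},\O_Z)=0$. So
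$\iota\colon\M\to U^0$ is unramified, and $N$ is the class of the normal
\emph{bundle}. The general point of every component of $\M$ lies over a fibre
of type $I_2$.

\subsection{The critical locus}
Let $\Sigma\subset\X$ be the critical locus of $\pi$. As for any versal family
of plane curve singularities, $\Sigma$ is nonsingular of codimension 2 and
$$
\rho\colon\Sigma\to U^0
$$
is finite. The cokernel of $d\pi$ is a line bundle $\HH$ on $\Sigma$.

Our projective bundles $\PP(V)$ parameterise rank 1 quotients, and $H$ always
denotes the first Chern class of the quotient. The surjection
$\rho^*T_U\to\HH$ maps $\Sigma$ to $\PP(T_U)$, and $H=c_1(\HH)$ on $\Sigma$. If
$V$ has Chern roots $v_j$, the push-forward of $F(H)$ from $\PP(V)$ is the sum
of the residues of
\begin{equation}\label{res}
\frac{F(H)\,dH}{\prod_j(H-v_j)}
\end{equation}
at the points $H=v_j$. Let
$$
\mathsf e=\pi_*c(T_\X-\pi^*T_U).
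$$

\begin{lem}\label{crit}
$\displaystyle\mathsf e=\rho_*\Big(\frac1{1+H}\Big)$\ and\ \
$\rho_*[\Sigma]=12L$.
\end{lem}

\begin{proof}
On $\PP(\pi^*T_U)\to\X$, the zero scheme of $T_\X\to\O(1)$ is a copy of
$\Sigma$ and has the expected codimension $d+1$. Its class is
$\prod_i(H-x_i)$, where the $x_i$ are the Chern roots of $T_\X$. Take
$$
F(H)=\frac{\prod_i(H-x_i)}{1+H}
$$
in \eqref{res}. Evaluating the residues at $-1$ and $\infty$, we find the
push-forward of $(1+H)^{-1}$ from $\Sigma$ to $\X$ is
$$
c(T_\X-\pi^*T_U)-1+\pi^*L.
$$
The last two terms are killed by $\pi_*$.

Away from codimension 2 in $U^0$, we have $\X=\W$ and the singular fibres have
a single node. The discriminant, a section of $\LL^{12}$, vanishes simply
there and $\Sigma$ maps isomorphically to its zero locus.
\end{proof}

The map $f$ takes each point of $\Sigma$ to the singular point of the
corresponding cubic. The differential of the Weierstrass equation at such a
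point is pulled back from the base. Up to sign, it is
$$
x\,da_4+da_6\ \in\ H^0(\Sigma,\rho^*\Omega_U\otimes\LL^6).
$$
Since the equation vanishes identically on $\X$, the differential annihilates
the image of $d\pi$. We obtain a map of line bundles on $\Sigma$,
$$
s\colon\HH\to\LL^6.
$$
The zeros of $s$ are the points lying over the singular locus of $\W$. Since
$f$ is crepant, these are exactly the critical points of the reducible fibres.
Let $P\subset\Sigma$ be the divisor of $s$. Then
\begin{equation}\label{P}
[P]=6L-H,
\end{equation}
and the general point of each component of $P$ is a node of an $I_2$ fibre.

\subsection{A local model}\label{model}
Over $\A^3$ with coordinates $a,b,c$, consider the curves
\begin{equation}\label{quartic}
v^2=(t^2-a)^2+8bt-4c
\end{equation}
in $\PP(1,1,2)$, marked by the point at infinity where $v/t^2=1$. The family
\eqref{quartic} is the miniversal deformation of the tacnode. The reducible
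fibres lie over the line $b=c=0$. They have type $III$ for $a=0$ and $I_2$
otherwise.

A pointed curve of type $I_2$ or $III$ is unique up to isomorphism and has no
nontrivial locally trivial deformations. So \eqref{quartic} is versal for both
pointed curves. All of our constructions commute with smooth base change.
Local questions near such fibres may therefore be answered on \eqref{quartic}.

The map to the Weierstrass model is
$$
x=\tfrac12(v+t^2-a),\qquad y=xt+b,\qquad y^2=x^3+ax^2+cx+b^2.
$$
Here, $\M$ is the line $b=c=0$ and $Z$ is the component $x=0$. The critical
locus is the set of double roots $t_0$ of the quartic. Let
$x_0=\frac12(t_0^2-a)$ be the value of $x$ at the critical point. Then
$(t_0,x_0)$ are coordinates on $\Sigma$, and $\rho$ is
\begin{equation}\label{param}
a=t_0^2-2x_0,\qquad b=-t_0x_0,\qquad c=x_0^2-2t_0^2x_0.
\end{equation}
Differentiating \eqref{quartic}, we see $\HH^*\subset\rho^*\Omega_U$ is
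generated by
\begin{equation}\label{xi}
\xi=x_0\,da-2t_0\,db+dc.
\end{equation}
The differential of the Weierstrass equation is
$$
x_0^2\,da+x_0\,dc+2b\,db=x_0\,\xi.
$$
Hence, $s=x_0$ and the divisor $P$ is \emph{reduced}.

\subsection{The double cover}
Over an $I_2$ fibre, each of the two nodes determines a rank 1 quotient of $N$.
Let
$$
Q\subset\PP(N)
$$
be the closure of the locus of these quotients. An $I_2$ fibre contains exactly
one curve $Z$. So the reduced varieties $P$ and $Q$ are identified over the
$I_2$ locus, compatibly with their maps to $\PP(T_U)$. In particular,
\begin{equation}\label{PQ}
[P]\text{ and }[Q]\text{ have the same push-forward to }\PP(T_U).
\end{equation}

\begin{lem}\label{Q}
$[Q]=2H+L-c_1(N)$.
\end{lem}

\begin{proof}
We may discard the fibres of type $IV$, which occur in codimension 2 on $\M$.

In a fibre of type $I_m$, the chain $Z$ meets the remaining components in two
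nodes. Let $\delta_1$ and $\delta_2$ be their smoothing parameters, part of a
coordinate system on $U$. The curve $Z$ deforms over
$\delta_1=\delta_2=0$. By Theorem \ref{smooth}, this locus is $\M$ near $Z$.
Then $Q$ is the union of the disjoint sections $d\delta_1$ and $d\delta_2$ of
$\PP(N)$.

Near a fibre of type $III$, by \eqref{xi}, $Q$ consists of the quotients
$$
dc-2t_0\,db,\qquad t_0^2=a.
$$
So $Q\to\M$ is a finite double cover with reduced branch divisor equal to the
locus of type $III$.

The curve $Z$ is contracted to the singular point of the cubic. In the form
$y^2=x^3+a_4x+a_6$, the $x$-coordinate of that point is a section of $\LL^2$ on
$\M$ which vanishes exactly where the cubic is cuspidal. In the local model,
the section is $a/3$. Hence, the branch divisor has class $2L$.

Write $[Q]=2H+\alpha$ with $\alpha$ pulled back from $\M$. The discriminant of
the binary quadratic form defining $Q$ has class $2c_1(N)+2\alpha$. We conclude
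$\alpha=L-c_1(N)$.
\end{proof}

By \eqref{res}, the push-forwards of 1 and $(1+H)^{-1}$ from $\PP(N)$ are 0 and
$-c(N)^{-1}$. Lemma \ref{Q} then shows
\begin{equation}\label{theta}
\frac{[Q]}{1+H}\quad\text{pushes forward to}\quad
\theta=\frac{2+c_1(N)-L}{c(N)}\quad\text{on }\M.
\end{equation}

\subsection{Results}\label{proofs}
Combining Lemma \ref{crit} with \eqref{P}, \eqref{PQ}, and \eqref{theta}
gives
$$
(1+6L)\,\mathsf e\ =\ \rho_*\Big(1+\frac{6L-H}{1+H}\Big)\ =\ 12L+\iota_*\theta
$$
over $U^0$. By Theorem \ref{smooth}, the outer terms are defined over all of
$U$. Their difference is the push-forward of a class on $U'$, and
$\dim U'\le d-5$ by Proposition \ref{codim}.

Now apply $\mu^!$ and multiply by $c(B)$. By flatness, $\mathsf e$ becomes
$\pi_*c(X)$. By the definitions of $[M]^{vir}$ and $T_M^{vir}$, the class
$\theta\cap[\M]$ becomes $\Theta$. The error term becomes a class on $B'$ of
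dimension at most $\dim B-5$. Theorem \ref{main} is proven.

In the Calabi-Yau case,
\begin{equation}\label{cy}
\Theta=\big(2+m_1+(2m_2-m_1^2)+\ldots\big)\cap[M]^{vir}.
\end{equation}
Dividing Theorem \ref{main} by $1+6c_1$ and taking the degree yields Theorem
\ref{euler}. \qed

\subsection{Remarks}
Passing to a versal deformation is a standard way to study Euler
characteristics attached to singular curves, see \cite{FGS,Sh}. There, the
curves are reduced and planar. Our fibres need be neither, and the Du Val
sections of Lemma \ref{duval} are used to control them. For 3-folds, the
description of the fibres as contractions of Kodaira curves goes back to
Miranda \cite{Mir1} and Cattaneo \cite{Cat}.

Deformations of partial resolutions were applied to count contractible curves
on 3-folds by Bryan-Katz-Leung \cite{BKL}. The residue calculation in the proof
of Theorem \ref{smooth} is a form of Bloch's semi-regularity \cite{Bl}.

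The anomaly relations of \cite{BMW,GM2,Park} for 3-folds and 4-folds concern
the cycles swept out by the curves $Z$. Theorems \ref{main} and \ref{insert}
involve only those cycles at lowest order. The higher terms depend on the
Chern classes of the moduli space.

We have not determined the error term on $B'$ when $\dim X\ge6$. Fibrations
with fibres of dimension greater than 1 are not covered by our method.

\section{Anomalies}\label{three}
\subsection{Insertions}
We prove Theorem \ref{insert}. Let $\Y=\X\times_U\X$. Let $\Delta\subset\Y$ be
the diagonal, and let $\sigma_1,\sigma_2\subset\Y$ be the pull-backs of
$\sigma$. We denote the universal curve over $\M$ also by $\ZZ$.

\begin{prop}\label{square}
Over $U^0$, the following relation holds in $A_*(\Y)$:
$$
\mathsf e\cap\big([\Delta]-[\sigma_1]-[\sigma_2]-L\cap[\Y]\big)
=-\,\theta\cap[\ZZ\times_\M\ZZ].
$$
\end{prop}

\begin{proof}
Base change along $\rho\colon\Sigma\to U^0$. Every cubic now has a singular
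point $(x_0,0)$, and the slope
$$
\eta=\frac y{x-x_0}
$$
is a rational section of $\LL$ on $\X_\Sigma$. On each cubic, $\eta$ is a
coordinate on the normalisation with pole at $o$. Over each component of
$\Sigma$, the scheme $\Y_\Sigma$ is integral. We compute the divisor of
$\eta_1-\eta_2$ on $\Y_\Sigma$.

The part which dominates $\Sigma$ is $\Delta-\sigma_1-\sigma_2$. By flatness,
every other prime divisor is swept out by a component of $C\times C$ over a
divisor in $\Sigma$. Since $\eta$ is nonconstant on the component of $C$
through $o$, only the divisor $P$ can contribute.

Near a general point of $P$, we use Section \ref{model}. By \eqref{param}, the
cubic is
$$
y^2=(x-x_0)^2(x+t_0^2).
$$
So $x=\eta^2-t_0^2$, and the equation $y=xt+b$ becomes
$$
(\eta+t_0)(\eta-t)=x_0.
$$
Over $P=\{x_0=0\}$, we have $\eta=t$ on the component through $o$ and
$\eta=-t_0$ on $Z$. Therefore, $\eta_1-\eta_2$ is generically a unit on the
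three components of $C\times C$ other than $Z\times Z$. Along $Z\times Z$,
$$
\eta_1-\eta_2=x_0\Big(\frac1{\eta_1-t_1}-\frac1{\eta_2-t_2}\Big)
$$
vanishes to order exactly 1. Let $F$ be the closure of the union of the
surfaces $Z\times Z$ over the $I_2$ points of $P$. We have shown
$$
[\Delta_\Sigma]-[\sigma_{1,\Sigma}]-[\sigma_{2,\Sigma}]-L\cap[\Y_\Sigma]=-[F].
$$

Multiply by $(1+H)^{-1}$ and push forward to $\Y$. The four schemes on the left
are flat over the base, so Lemma \ref{crit} gives the left side of the
Proposition. As in \eqref{PQ}, $[F]$ has the same push-forward to
$\Y\times_U\PP(T_U)$ as the flat pull-back of $[Q]$ to
$(\ZZ\times_\M\ZZ)\times_\M\PP(N)$. The right side is then obtained from
\eqref{theta}.
\end{proof}

Over $U$, Proposition \ref{square} holds up to a class of dimension at most
$d-3$ lying over $U'$. Apply $\mu^!$, cap with $\gamma_1\times\gamma_2$, and
push forward to $B$. The terms $[\sigma_1]$, $[\sigma_2]$, and $[\Y]$
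contribute 0 since $\pi_*\gamma_i=0$. The diagonal contributes
$\pi_*(\gamma_1\gamma_2)$. The error term is supported on $B'$ and has
dimension at most $\dim B-5$. Multiplying by $c(B)$ completes the proof of
Theorem \ref{insert}. The argument is the same for cohomology classes. \qed

\subsection{5-folds}
Let $X$ be a flat elliptic Calabi-Yau 5-fold. The codimension 2 term of
\eqref{cy} is $-2\ch_2(T_M^{vir})$. The degree of Theorem \ref{main} is
therefore
\begin{equation}\label{top}
e(X)+6\int_Bc_1\cdot\pi_*c_4(X)=12\int_Bc_1c_3-2\int_{[M]^{vir}}\ch_2(T^{vir}_M).
\end{equation}
By Hirzebruch-Riemann-Roch on the 5-fold $X$ and the 4-fold $B$,
$$
e(X)=-24\chi(\Omega^1_X),\qquad
\frac12\int_Bc_1c_3=24\chi(\O_B)-2\chi(\Omega_B^1)-\operatorname{sign}(B).
$$
Substituting in \eqref{top} gives the first relation of Theorem \ref{anomaly}.

The second is Theorem \ref{insert} for $\gamma_1=\gamma_2=G$, since
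$\pi_*c_2(X)=12c_1$ by Theorem \ref{main}. The third is Theorem \ref{insert}
for $\gamma_i=D_i$. The fourth is Proposition \ref{getzler} below for the
classes $D_1,D_2,G,G$. \qed

\appendix
\section{Four insertions}\label{four}
For divisors on a Calabi-Yau 3-fold, the following identity is the quartic
anomaly equation of \cite{Park}. No restriction on the dimension is needed.

\begin{prop}\label{getzler}
Let $\gamma_1,\ldots,\gamma_4$ be Chow classes, or even cohomology classes, on
$X$ with $\pi_*\gamma_i=0$. Then
$$
\iota_*\big(\widehat\gamma_1\widehat\gamma_2\widehat\gamma_3\widehat\gamma_4
\cap[M]^{vir}\big)=\sum\pi_*(\gamma_i\gamma_j)\,\pi_*(\gamma_k\gamma_l),
$$
where the sum is over the three partitions of $\{1,2,3,4\}$ into pairs.
\end{prop}

\begin{proof}
Getzler's relation \cite{Ge} holds in $A^2(\overline M_{1,4})$ by \cite{Pa}. It
has the form
$$
12\,\delta_{2,2}-2\,\delta_\beta+\ldots=0.
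$$
Here, $\delta_{2,2}$ is the locus of curves with two rational tails, each
carrying two markings. The locus $\delta_\beta$ consists of cycles of two
rational curves, each carrying two markings. The omitted strata parameterise
curves with a tree of rational curves carrying at least three markings.

Let $\X^k$ be the $k$th fibre power over $U$. Call a cycle on $\X^4$
\emph{negligible} if it is a sum of flat pull-backs along the projections
$\X^4\to\X^3$. Since $\pi_*\gamma_i=0$, negligible cycles give 0 after applying
$\mu^!$, capping with $\gamma_1\times\ldots\times\gamma_4$, and pushing forward
to $B$. It suffices to show
\begin{equation}\label{negl}
\sum[\Delta_{ij}\cap\Delta_{kl}]-[\ZZ\times_\M\ZZ\times_\M\ZZ\times_\M\ZZ]
\end{equation}
is rationally equivalent to a negligible cycle. The only fibres in codimension
at most 2 which are not nodal have type $II$. They are irreducible, so the
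codimension 2 cycles over them are negligible. We may therefore restrict to the
nodal locus of $U$.

Let $\X[4]\to\X^4$ be the iterated universal curve, obtained by adding four
markings and inserting rational components when a marking meets a node or
another marking. By versality, $\X[4]$ is smooth over the stack of 4-pointed
prestable curves. Hence, the stabilisation map to $\overline M_{1,4}$ is flat
and the strata have reduced inverse images. Pull back Getzler's relation and
push forward to $\X^4$.

The fibres have no separating nodes, so all rational trees are contracted. The
omitted strata give multiples of the diagonals $\Delta_{ijk}$, which are
negligible. The term $\delta_{2,2}$ gives $\sum[\Delta_{ij}\cap\Delta_{kl}]$.
The inverse image of $\delta_\beta$ has components of two kinds. If two
markings map to the node of an $I_1$ fibre, the image has codimension 3.
Otherwise, the fibre $C=Z\cup Z'$ has type $I_2$, and two markings lie on each
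component. There are 6 such arrangements. Since $[Z']=[C]-[Z]$, each gives the
last cycle of \eqref{negl} up to negligible terms. Dividing by 12 completes the
proof.
\end{proof}

\section{Examples}\label{examples}
\subsection{Quartics}
Let $B=\PP^3$, and let $a,b,c$ in \eqref{quartic} be general forms of degrees
$8,12,16$. We obtain a Calabi-Yau 4-fold $X$. The moduli space $M=\{b=c=0\}$ is
a nonsingular curve of degree 192 with $e(M)=-4608$. By Theorem \ref{euler},
$$
e(X)=23328-4608-12\cdot4\cdot192=9504.
$$
The value agrees with the formula $\int_B12c_1c_2+144c_1^3$ of \cite{KLRY} for
such fibrations.

\subsection{Conics}
Let $B=\PP^n$, let $V=\{h=0\}$ be a hyperplane, and let $L=(n+1)V$. Consider
$$
y^2=x^3+b_2x^2+b_4hx+b_6h^2
$$
for general forms $b_2,b_4,b_6$ of classes $2L$, $4L-V$, and $6L-2V$. Blowing
up $x=y=h=0$ yields a flat elliptic fibration $X$. The exceptional divisor is
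the conic bundle
$$
y^2=b_2x^2+b_4hx+b_6h^2
$$
over $V$. For this $SU(2)$ model, the blow-up formula gives \cite{EJK}
$$
\pi_*c(X)=\frac{6\,(2L+3LV-V^2)}{(1+V)(1+6L-2V)}\,c(B).
$$

The scheme $M$ has two parts. The conics are parameterised by $V$. By Lemma
\ref{intrinsic} and duality on the conics, the obstruction bundle has class
$K_V-K_X=V-L$. The contribution to $\iota_*\Theta$ is
$$
\frac{2V(V-L)}{1+V}\,c(B).
$$
The lines $y=\alpha x+\beta h$ in the conics are parameterised by the
nonsingular variety
$$
\{\alpha^2=b_2,\ 2\alpha\beta=b_4,\ \beta^2=b_6\}\
\subset\ \big(\LL\oplus\LL^3(-V)\big)\big|_V
$$
of the expected dimension. It has degree 2 over the locus of singular conics,
so contributes
$$
\frac{4V(4L-V)\,(2+7L-V)(1+L)(1+3L-V)}{(1+V)(1+2L)(1+4L-V)(1+6L-2V)}\,c(B).
$$

Subtracting, the difference of the two sides of Theorem \ref{main} is
$$
\frac{(L-V)\cdot V\cdot2L\cdot(4L-V)(6L-2V)}
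{(1+V)(1+2L)(1+4L-V)(1+6L-2V)}\,c(B).
$$
The class is supported on the locus $h=b_2=b_4=b_6=0$ of double lines and
starts in codimension 5. For $n=5$, the degree is $46920$. The bound
$\dim X\le5$ for equality is therefore sharp.

\end{document}
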